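\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathrsfs,titlesec}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\setlist[enumerate]{topsep=2pt,itemsep=1pt,label=\textup{(\arabic*)},leftmargin=2em}
\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
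\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\let\epsilon=\varepsilon
\let\phi=\varphi

\begin{document}

\begin{center}
\textbf{\LARGE A short proof of Fourier duality for abelian schemes\\[1mm] with small denominators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{quote}\small
\textbf{Abstract.} Let $X$ be an abelian scheme of relative dimension~$g$ over a smooth quasi-projective variety of dimension~$d$. Hasan, Hassan, Lin, Manivel, McBeath and Moonen showed that Fourier duality and the Beauville decomposition hold in the Chow ring of~$X$ once $(2g+d+1)!$ is inverted. Their proof rests on Pappas's integral Grothendieck--Riemann--Roch theorem and needs a lifting hypothesis in positive characteristic. We give a short proof in which Pappas's theorem is replaced by a finite difference of powers of the Poincar\'e bundle. The lifting hypothesis disappears, and it is enough to invert $(2g+1)!$, whatever the dimension of the base.
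\end{quote}

\section{Introduction}

\subsection{}
Let $X\to S$ be an abelian scheme of relative dimension~$g$, where $S$ is smooth and quasi-projective of dimension~$d$ over a field. By work of Beauville \cite{B1,B2} and Deninger--Murre~\cite{DM}, the Chern character of the Poincar\'e bundle~$\cP$ gives an isomorphism~$\cF$ between the rational Chow groups of~$X$ and those of its dual~$X^t$, and these groups split into eigenspaces for the operators~$[n]^*$. To say anything about torsion classes, one has to know which denominators this theory requires.

Hasan, Hassan, Lin, Manivel, McBeath and Moonen prove in \cite{IAFD}, Theorem~5.5, that the coefficient ring $\bbZ[1/(2g+d+1)!]$ suffices. They apply the integral Grothendieck--Riemann--Roch theorem of Pappas~\cite{Pappas} to the projection $p\colon X\times_S X^t\to X$. This gives an inversion formula twisted by the Todd class of the de Rham bundle~$\cH$, and a second argument removes the twist. Pappas's theorem depends on resolution of singularities and weak factorization. In positive characteristic they therefore assume that $X/S$ is a pullback of an abelian scheme that lifts to characteristic~$0$.

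\subsection{}
We give a simpler proof of their theorem, which also yields more. Let $\Lambda\subset\bbQ$ be any subring in which $(2g+1)!$ is invertible. In Theorem~\ref{thm:main} we show, with no lifting hypothesis, that $\cF$ is defined with $\Lambda$-coefficients, that $\cF^t\circ\cF=(-1)^g\cdot[-1]^*$, and that there is a Beauville decomposition
\[
\CH^i(X;\Lambda)=\bigoplus_{s=\max\{i-g,2i-2g\}}^{\min\{i+d,2i\}}\CH^i_{(s)}(X;\Lambda)\,,
\]
together with the usual rules for products and homomorphisms. No Todd class occurs in the proof. The remaining assertion of their theorem is that $\Td(\cH)=1$; we deduce this in Theorem~\ref{thm:Todd}, assuming that $(2g+d)!$ is invertible as well. For $\Lambda=\bbZ[1/(2g+d+1)!]$, these two results give all of \cite{IAFD}, Theorem~5.5. We bypass, and do not reprove, the twisted formula with explicit integer multipliers from which it is deduced there (ibid., Theorem~4.5). Nor do we revisit its applications to $\mathfrak{sl}_2$-actions.

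\subsection{}
Write $\wp=c_1(\cP)$ and let $e$ be the zero section. The heart of the matter is the formula
\[
p_*(\wp^{2g})=(-1)^g\,(2g)!\cdot[e(S)]\,.
\]
In the Grothendieck group, filtered by codimension of support, $\wp^{2g}$ is the leading term of $[\cP]\cdot([\cP]-1)^{2g}$. Taking leading terms commutes with pushforward, and the direct image of each~$\cP^n$ is, up to a shift, a line bundle on~$X[n]$. Thus $p_*(\wp^{2g})$ is a combination of the cycles $X[1],\ldots,X[2g+1]$. Pushforward under multiplication by $(2g+1)!$ fixes $p_*(\wp^{2g})$ and collapses these cycles onto the zero section, which proves the formula. The rest of Theorem~\ref{thm:main} follows by comparing coefficients in polynomials of degree at most $2g+1$.

\subsection{}
Several ingredients are borrowed. Expressing intersection products as finite differences goes back to Snapper and Kleiman; see~\cite{Kleiman}. The closest precedent for our method is the work of Ekedahl and van der Geer (\cite{EvdG}, Section~3), who combine the filtration by codimension with the cohomology of~$\cP$ to bound the order of the top Chern class of the Hodge bundle. The arguments with weights, and the passage from the inversion formula to the decomposition, follow \cite{B1,B2,DM}; see also \cite{MSY}, Section~1. With rational coefficients, the polynomial dependence of the graph of~$[n]$ on~$n$ is known from \cite{DM,Kunnemann}. The idea of obtaining $\Td(\cH)=1$ by comparing duality for sheaves with duality for cycles is due to Moonen~\cite{Moonen}.

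There are two other related results. In characteristic~$0$, Sharifi and Venkatesh (\cite{SV}, Section~6.1) had earlier obtained Fourier inversion on motivic cohomology with small primes inverted, by controlling the denominators in Grothendieck--Riemann--Roch. For \emph{\'etale} Chow groups, Kahn (\cite{Kahn}, Theorem~1.10) constructs a Fourier transform after inverting $(2g)!$ and the exponential characteristic. His method relies on a description of torsion that is special to the \'etale theory.

\subsection{Notation and conventions.}
We fix an arbitrary field, and a \emph{smooth variety} means a smooth connected quasi-projective scheme over it. An abelian scheme over a smooth variety is projective (\cite{Raynaud}, XI.1.4), so it is again a smooth variety. We put $\CH(T;\Lambda)=\CH(T)\otimes\Lambda$, and $K(T)$ is the Grothendieck ring of vector bundles, or equivalently of coherent sheaves, on a smooth variety~$T$. We freely use the projection and base change formulas of~\cite{Fulton}. By convention $0^0=1$.

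\section{Review of some facts about Grothendieck groups}

The facts in this section are classical and hold over every field.

\subsection{}\label{subsec:filtration}
Let $T$ be a smooth variety. Let $F^iK(T)$ be the subgroup generated by the coherent sheaves with support of codimension~$\geq i$, and let $\gr^iK(T)=F^iK(T)/F^{i+1}K(T)$.
\begin{enumerate}
\item\label{K1} The rule $[V]\mapsto[\cO_V]$ defines surjections $\phi\colon\CH^i(T)\to\gr^iK(T)$, which commute with proper pushforward. The class in $\gr^iK(T)$ of a sheaf with support of codimension~$\geq i$ is the image of its associated codimension~$i$ cycle. (\cite{Fulton}, Example~15.1.5.)

\item\label{K2} For a line bundle~$\cL$, multiplication by $[\cL]-1$ maps $F^i$ to~$F^{i+1}$ and sends $\phi(\alpha)$ to $\phi(c_1(\cL)\cdot\alpha)$. Indeed, on a subvariety~$V$ we can write $\cL|_V=\cO_V(D-D')$ with $D$ and~$D'$ effective Cartier divisors, and then $[\cL|_V]-[\cO_V]=[\cO_D(D)]-[\cO_{D'}(D)]$.

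\item\label{K3} For $i\geq1$, the Chern classes $c_1,\ldots,c_{i-1}$ vanish on~$F^i$, and $c_i$ induces a homomorphism $\gr^iK(T)\to\CH^i(T)$ with $c_i\circ\phi=(-1)^{i-1}(i-1)!$. In particular, the kernel of~$\phi$ is killed by $(i-1)!$. (Ibid., Examples 15.3.1 and~15.3.6.)
\end{enumerate}

\subsection{}\label{subsec:ch}
This subsection is needed only in Section~\ref{sec:Todd}. Let $\Lambda\subset\bbQ$ be a subring in which $\dim(T)!$ is invertible. The Chern character is then a ring homomorphism
\[
\ch\colon K(T)\otimes\Lambda\to\CH(T;\Lambda)\,.
\]
It is bijective: by \ref{subsec:filtration}\ref{K3} it respects the filtrations by codimension, and on the graded pieces it is a left inverse of the surjection~$\phi$.

If $\iota\colon T'\to T$ is a closed immersion of smooth varieties, with normal bundle~$N$ of rank $r>0$, then for $y\in K(T')\otimes\Lambda$ we have
\begin{equation}\label{eq:RRimm}
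\ch(\iota_*y)=\iota_*\bigl(\ch(y)\cdot\Td(N)^{-1}\bigr)\,.
\end{equation}
This is a restatement of Riemann--Roch without denominators (\cite{Jouanolou}; \cite{Fulton}, Theorem~15.3). That theorem says that for a vector bundle~$y$ and $Q=c_j$, $j\geq1$, one has $Q(\iota_*y)=\iota_*\widetilde Q$, where $\widetilde Q$ is the universal integral polynomial $Q\bigl(y\cdot\lambda_{-1}(N^\vee)\bigr)/c_r(N)$ in the Chern classes of $y$ and~$N$. As $\iota_*(a)\cdot\iota_*(b)=\iota_*(c_r(N)\,ab)$, the same holds for every integral polynomial~$Q$ in the~$c_j$ without constant term. To get~\eqref{eq:RRimm}, take $Q=k!\cdot\ch_k$ and use the identity $\ch(\lambda_{-1}(N^\vee))=c_r(N)\cdot\Td(N)^{-1}$.

\section{The powers of the Poincar\'e class}

From now on, $\pi\colon X\to S$ is an abelian scheme of relative dimension $g>0$ over a smooth variety of dimension~$d$, and $\Lambda\subset\bbQ$ is a subring in which $(2g+1)!$ is invertible.

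\subsection{}\label{subsec:setup}
Let $e$ be the zero section, $m$ the group law and $E=e^*\Omega^1_{X/S}$ the Hodge bundle. Put $Z=X\times_S X^t$, with projections $p\colon Z\to X$ and $q\colon Z\to X^t$ and zero section $\epsilon\colon S\to Z$. Let $\cP$ be the rigidified Poincar\'e bundle on~$Z$, and let $\wp=c_1(\cP)$. We identify $X^{tt}$ with~$X$, so that $\cP$ is also the Poincar\'e bundle of~$X^t$.

We use two standard properties of~$\cP$. First, for $S$-morphisms $x\colon T\to X$ and $\xi\colon T\to X^t$ from a smooth variety~$T$, the class
\[
\pair{x}{\xi}=(x,\xi)^*(\wp)\in\CH^1(T)=\mathrm{Pic}(T)
\]
is additive in each variable. (On a fibre product of copies of $X$ and~$X^t$, the letters $x,y$ and $\xi,\eta$ will denote the projections to these factors.) Second, $R^ip_*\cP$ is zero for $i\neq g$ and is $e_*(\det(E)^{-1})$ for $i=g$; see \cite{GW}, Theorem~27.243, or \cite{Mumford}, \S13, for the case of a field. Hence in~$K(X)$ we have
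\begin{equation}\label{eq:kappa}
\kappa:=p_*[\cP]=(-1)^g\cdot e_*[\det(E)^{-1}]\,.
\end{equation}

\subsection{}\label{subsec:weights}
We say that $\alpha\in\CH(X;\Lambda)$ has \emph{weight}~$k$ if $[n]^*(\alpha)=n^k\alpha$ for all $n\in\bbZ$. For $n\neq0$ the morphism~$[n]$ is finite flat of degree~$n^{2g}$, so $[n]_*[n]^*=n^{2g}$. Therefore
\begin{equation}\label{eq:push}
[n]_*(\alpha)=n^{2g-k}\alpha\qquad\text{if $\alpha$ has weight $k$ and $n$ is invertible in $\Lambda$.}
\end{equation}

We refer to the following observation as \emph{interpolation}. Let $r\leq 2g+1$. If a polynomial $\sum_{k=0}^r n^kv_k$ with coefficients in a $\Lambda$-module vanishes for $n=1,\ldots,r+1$, then all~$v_k$ are zero. The reason is that the Vandermonde determinant $1!\,2!\cdots r!$ is a unit in~$\Lambda$.

\begin{proposition}\label{prop:key}
In $\CH(X;\Lambda)$ we have $p_*(\wp^k)=0$ for $k<2g$, and
\[
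p_*(\wp^{2g})=(-1)^g\,(2g)!\cdot[e(S)]\,.
\]
\end{proposition}

\begin{proof}
For $n\geq1$, the map $\id\times[n]\colon Z\to Z$ is finite flat of degree~$n^{2g}$, commutes with~$p$, and pulls $\wp$ back to~$n\wp$. Hence $n^k\,p_*(\wp^k)=n^{2g}\,p_*(\wp^k)$, and interpolation gives the first assertion.

Let $b=p_*(\wp^{2g})$. This class has weight~$2g$, because $[n]^*p_*=p_*([n]\times\id)^*$. Consider
\begin{equation}\label{eq:w}
w=[\cP]\cdot\bigl([\cP]-1\bigr)^{2g}=\sum_{n=1}^{2g+1}a_n\,[\cP^n]\,,\qquad a_n=(-1)^{n-1}\binom{2g}{n-1}\,.
\end{equation}
Note that $\sum a_n\,n^{2g}=(2g)!$, this sum being the $2g$-th finite difference of $n\mapsto n^{2g}$. Since $\cP^n\cong([n]\times\id)^*\cP$, flat base change gives
\begin{equation}\label{eq:pw}
p_*(w)=\sum_{n=1}^{2g+1}a_n\,[n]^*(\kappa)\,.
\end{equation}
We read this identity in $\gr^gK(X)$. By \ref{subsec:filtration}\ref{K2}, the element~$w$ lies in $F^{2g}K(Z)$ and represents $\phi(\wp^{2g})$, so $p_*(w)$ represents~$\phi(b)$. By~\eqref{eq:kappa}, $(-1)^g[n]^*(\kappa)$ is the class of a line bundle on the subscheme $X[n]=[n]^{-1}(e(S))$, whose cycle is $[n]^*[e(S)]$. As $(g-1)!$ is invertible, \ref{subsec:filtration}\ref{K3} shows that
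\[
b=(-1)^g\sum_{n=1}^{2g+1}a_n\,[n]^*[e(S)]\qquad\text{in $\CH^g(X;\Lambda)$.}
\]
Now apply $[M]_*$ with $M=(2g+1)!$. By~\eqref{eq:push}, this fixes~$b$. Each~$n$ in the sum divides~$M$, so $[M]_*[n]^*[e(S)]=n^{2g}\,[M/n]_*[e(S)]=n^{2g}\,[e(S)]$. Hence $b=(-1)^g\sum a_n\,n^{2g}\cdot[e(S)]$, as claimed.
\end{proof}

\begin{lemma}\label{lem:top}
If $\alpha\in\CH(X;\Lambda)$ has weight~$2g$ then $\alpha=e_*\pi_*(\alpha)$.
\end{lemma}

\begin{proof}
For $n\in\bbZ$, the graph of~$[n]$ is the inverse image of $e(S)$ under the smooth morphism $y-nx\colon X\times_S X\to X$. By the proposition and base change, its class is the pushforward of
\[
\frac{(-1)^g}{(2g)!}\cdot\bigl(\pair{y}{\xi}-n\pair{x}{\xi}\bigr)^{2g}
\]
under $X\times_S X\times_S X^t\to X\times_S X$. It follows that $[n]_*(\alpha)$ is a polynomial in~$n$ of degree at most~$2g$. By~\eqref{eq:push}, its value is~$\alpha$ for $n=1,\ldots,2g+1$. By interpolation it is constant, so $\alpha=[0]_*(\alpha)=e_*\pi_*(\alpha)$.
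\end{proof}

\begin{corollary}\label{cor:vanishing}
With coefficients in~$\Lambda$, the following hold.
\begin{enumerate}
\item\label{van1} On~$Z$ we have $\wp^{2g}=(-1)^g\,(2g)!\cdot[\epsilon(S)]$ and $\wp^{2g+1}=0$.
\item\label{van2} On $X\times_S X\times_S X^t$ we have $\pair{x}{\xi}^k\cdot\pair{y}{\xi}^l=0$ whenever $k+l>2g$.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{van1} Our condition on~$\Lambda$ does not involve the base, so the lemma applies to the abelian scheme $p\colon Z\to X$, for which $\wp^{2g}$ has weight~$2g$. Thus $\wp^{2g}=(\id,0)_*\,p_*(\wp^{2g})$, and Proposition~\ref{prop:key} gives the first formula. The second follows because $\epsilon^*(\wp)=0$.

\ref{van2} By~\ref{van1} we have $\bigl(n\pair{x}{\xi}+\pair{y}{\xi}\bigr)^{2g+1}=\pair{nx+y}{\xi}^{2g+1}=0$ for all~$n$. By interpolation, $\binom{2g+1}{k}\pair{x}{\xi}^k\pair{y}{\xi}^{2g+1-k}=0$ for $0\leq k\leq 2g+1$, and these binomial coefficients are units in~$\Lambda$.
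\end{proof}

\section{Fourier duality and the Beauville decomposition}

\subsection{}\label{subsec:F}
For a divisor class~$a$, write $\exp(a)=\sum_{k=0}^{2g}a^k/k!$. Proposition~\ref{prop:key} and Corollary~\ref{cor:vanishing}\ref{van2} give
\begin{equation}\label{eq:exp}
p_*\bigl(\exp(\wp)\bigr)=(-1)^g\,[e(S)]\,,\qquad
\exp\pair{x+y}{\xi}=\exp\pair{x}{\xi}\cdot\exp\pair{y}{\xi}\,.
\end{equation}
Define $\cF=\cF_X\colon\CH(X;\Lambda)\to\CH(X^t;\Lambda)$ by
\[
\cF(\alpha)=q_*\bigl(\exp(\wp)\cdot p^*(\alpha)\bigr)\,,
\]
and put $\cF^t=\cF_{X^t}$. Because $\wp^{2g+1}=0$, nothing is lost by truncating the exponential. In particular, if $(2g+d)!$ is invertible then $\exp(\wp)=\ch(\cP)$, and $\cF$ is the transform of \cite{IAFD}, Section~5.1.

We have $\cF=\sum_{k=0}^{2g}\cF_k$, where $\cF_k$ is given by the correspondence $\wp^k/k!$. The operator~$\cF_k$ raises the codimension by $k-g$. Its values have weight~$k$, because $[n]^*q_*=q_*(\id\times[n])^*$.

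\begin{definition}
If $0\leq 2i-s\leq 2g$, let $\CH^i_{(s)}(X;\Lambda)$ be the module of classes of weight $2i-s$ in $\CH^i(X;\Lambda)$. For other values of~$s$, let it be zero. We put $\CH_{i,(s)}(X/S;\Lambda)=\CH^{g-i}_{(s)}(X;\Lambda)$, and we write $\alpha\star\beta=m_*(\pr_1^*\alpha\cdot\pr_2^*\beta)$ for the Pontryagin product.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be an abelian scheme of relative dimension $g>0$ over a smooth variety~$S$ of dimension~$d$, and let $\Lambda\subset\bbQ$ be a subring in which $(2g+1)!$ is invertible.
\begin{enumerate}
\item\label{inv} We have $\cF^t\circ\cF=(-1)^g\cdot[-1]^*$.

\item\label{prod} For all $\alpha,\beta\in\CH(X;\Lambda)$,
\[
\cF(\alpha\star\beta)=\cF(\alpha)\cdot\cF(\beta)\,,\qquad
\cF(\alpha\cdot\beta)=(-1)^g\cdot\cF(\alpha)\star\cF(\beta)\,.
\]

\item\label{dec} For every~$i$,
\[
\CH^i(X;\Lambda)=\bigoplus_{s=\max\{i-g,2i-2g\}}^{\min\{i+d,2i\}}\CH^i_{(s)}(X;\Lambda)\,,
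\]
and $\CH^i_{(s)}(X;\Lambda)=0$ for $s$ outside this range. The transform~$\cF$ maps $\CH^i_{(s)}(X;\Lambda)$ isomorphically onto $\CH^{g-i+s}_{(s)}(X^t;\Lambda)$.

\item\label{graded} Both products respect the bigrading:
\begin{align*}
\CH^i_{(s)}(X;\Lambda)\cdot\CH^j_{(t)}(X;\Lambda)&\subset\CH^{i+j}_{(s+t)}(X;\Lambda)\,,\\
\CH_{i,(s)}(X/S;\Lambda)\star\CH_{j,(t)}(X/S;\Lambda)&\subset\CH_{i+j,(s+t)}(X/S;\Lambda)\,.
\end{align*}

\item\label{hom} Let $f\colon X\to Y$ be a homomorphism to an abelian scheme of relative dimension $h\leq g$ over~$S$, and let $f^t\colon Y^t\to X^t$ be its dual. On Chow groups with coefficients in~$\Lambda$,
\[
(f^t)^*\circ\cF_X=\cF_Y\circ f_*\,,\qquad
\cF_X\circ f^*=(-1)^{g-h}\cdot f^t_*\circ\cF_Y\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{inv} Computing on $X\times_S X\times_S X^t$ and using~\eqref{eq:exp}, we find that $\cF^t\circ\cF$ is given by the correspondence
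\[
\pr_{12,*}\bigl(\exp\pair{x}{\xi}\cdot\exp\pair{y}{\xi}\bigr)
=\pr_{12,*}\bigl(\exp\pair{x+y}{\xi}\bigr)
=m^*p_*\bigl(\exp(\wp)\bigr)=(-1)^g\,m^*[e(S)]\,,
\]
and $m^*[e(S)]$ is the graph of~$[-1]$. The same holds for~$X^t$, so $\cF$ and~$\cF^t$ are bijective.

\ref{prod} On the same triple product, base change and the projection formula give
\begin{align*}
\cF(\alpha\star\beta)&=\pr_{3,*}\bigl(\pr_1^*\alpha\cdot\pr_2^*\beta\cdot\exp\pair{x+y}{\xi}\bigr)\,,\\
\cF(\alpha)\cdot\cF(\beta)&=\pr_{3,*}\bigl(\pr_1^*\alpha\cdot\pr_2^*\beta\cdot\exp\pair{x}{\xi}\cdot\exp\pair{y}{\xi}\bigr)\,.
\end{align*}
These agree by~\eqref{eq:exp}. By this formula for~$X^t$ together with~\ref{inv}, the bijection~$\cF^t$ sends both sides of the second formula to $(-1)^g[-1]^*(\alpha\cdot\beta)$.

\ref{hom} As $\wp_Y^{2h+1}=0$, we may define~$\cF_Y$ by the exponential truncated in degree~$2g$. The two sides of the first formula are then given by the correspondences $(\id\times f^t)^*\exp(\wp_X)$ and $(f\times\id)^*\exp(\wp_Y)$ on $X\times_S Y^t$, which are equal by the definition of~$f^t$. The same argument for~$f^t$ gives $f^*\circ\cF_Y^t=\cF_X^t\circ f^t_*$. Compose this with $\cF_X$ on the left and $\cF_Y$ on the right, and use~\ref{inv} (which is trivial in relative dimension~$0$). We obtain the second formula, because $[-1]^*=[-1]_*$ commutes with~$f^*$ and, by the first formula, with~$\cF_X$.

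\ref{dec} By interpolation, the sum of the modules $\CH^i_{(s)}(X;\Lambda)$ over all~$s$ is direct. Given $\alpha\in\CH^i(X;\Lambda)$, write $\alpha=\cF^t(\sum_j\gamma_j)$ with $\gamma_j\in\CH^j(X^t;\Lambda)$. Taking components of codimension~$i$ gives
\begin{equation}\label{eq:components}
\alpha=\sum_{k=0}^{2g}\cF^t_k(\gamma_{g+i-k})\,.
\end{equation}
The $k$-th term has weight~$k$, and it vanishes unless $0\leq g+i-k\leq g+d$. For $s=2i-k$, these inequalities together with $0\leq k\leq 2g$ describe exactly the stated range. This proves the decomposition and the vanishing.

Now let $\alpha\in\CH^i(X;\Lambda)$ have weight $k=2i-s$, with $0\leq k\leq 2g$. For $n=1,\ldots,2g+1$, part~\ref{hom} and~\eqref{eq:push} give
\[
\sum_{j=0}^{2g}n^j\,\cF_j(\alpha)=[n]^*\cF(\alpha)=\cF\bigl([n]_*\alpha\bigr)=n^{2g-k}\,\cF(\alpha)\,.
\]
By interpolation $\cF(\alpha)=\cF_{2g-k}(\alpha)$. This class has codimension $g-i+s$ and weight $2g-k=2(g-i+s)-s$, so it lies in $\CH^{g-i+s}_{(s)}(X^t;\Lambda)$. The same argument for~$\cF^t$, together with~\ref{inv}, shows that we get an isomorphism.

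\ref{graded} Let $\alpha\in\CH^i(X;\Lambda)$ and $\beta\in\CH^j(X;\Lambda)$ have weights $k,l\in\{0,\ldots,2g\}$. Then $\alpha\cdot\beta$ has weight $k+l$, so for the first inclusion we only need that $\alpha\cdot\beta=0$ if $k+l>2g$. By~\eqref{eq:components} and the directness of the sum, $\alpha=\cF^t_k(\alpha')$ and $\beta=\cF^t_l(\beta')$ for some classes $\alpha'$ and~$\beta'$. Computing on $X\times_S X^t\times_S X^t$, we get
\[
k!\,l!\cdot\alpha\cdot\beta=\pr_{1,*}\bigl(\pr_2^*\alpha'\cdot\pr_3^*\beta'\cdot\pair{x}{\xi}^k\cdot\pair{x}{\eta}^l\bigr)\,,
\]
which is zero by Corollary~\ref{cor:vanishing}\ref{van2} for~$X^t$. By \ref{prod} and~\ref{dec}, the transform~$\cF$ turns the second inclusion into the first inclusion for~$X^t$.
\end{proof}

\begin{remark}
If $\ell=2g+1$ is prime, $\cF$ is still defined over $\bbZ[1/(2g)!]$, but the inversion formula can fail there. Indeed, $\cF^t\cF[e(S)]=p_*(\exp(\wp))$ restricts to zero on the zero section, so the formula implies $c_g(E)=0$. For a counterexample we adapt \cite{EvdG}, Section~4. Let $J$ be the Jacobian of the complex curve $y^2=x^\ell-1$, with its action of~$\mu_\ell$. Let $\mu_\ell$ act by scalars on $U=\mathbb{A}^{g+1}\setminus\{0\}$, and take $X=(J\times U)/\mu_\ell$ over $S=U/\mu_\ell$. As $S$ is the complement of the zero section in $\cO_{\mathbb{P}^g}(-\ell)$, we have $\CH(S)=\bbZ[t]/(\ell t,t^{g+1})$. The forms $x^{j-1}dx/y$, for $j=1,\ldots,g$, split~$E$ into line bundles and give $c_g(E)=\pm g!\cdot t^g$, which has order~$\ell$.
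\end{remark}

\section{The Todd class of the de Rham bundle}\label{sec:Todd}

Let $E'$ be the Hodge bundle of~$X^t$. The Hodge filtration exhibits $\cH=R^1\pi_*(\Omega^\bullet_{X/S})$ as an extension of $E'^\vee$ by~$E$.

\begin{theorem}\label{thm:Todd}
In the situation of Theorem~\ref{thm:main}, suppose that $(2g+d)!$ is also invertible in~$\Lambda$. Then $\Td(\cH)=1$ in $\CH(S;\Lambda)$.
\end{theorem}

\begin{proof}
We tensor all Grothendieck groups with~$\Lambda$. By~\ref{subsec:ch}, the Chern character is then an isomorphism for $S$, $X$ and~$Z$. We compute in two ways the image in $K(S)\otimes\Lambda$ of the class~$w$ of~\eqref{eq:w}.

By \eqref{eq:kappa} and~\eqref{eq:RRimm}, $\ch(\kappa)$ is the product of $[e(S)]$ and a class pulled back from~$S$. By Proposition~\ref{prop:key}, the class $[e(S)]$ has weight~$2g$. Hence $[n]^*(\kappa)=n^{2g}\kappa$, and \eqref{eq:pw} becomes $p_*(w)=(2g)!\cdot\kappa$. Therefore
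\[
\pi_*p_*(w)=(-1)^g\,(2g)!\cdot[\det(E)^{-1}]\,.
\]

On the other hand, Corollary~\ref{cor:vanishing}\ref{van1} gives $\ch(w)=\wp^{2g}=(-1)^g\,(2g)!\cdot[\epsilon(S)]$. The normal bundle of~$\epsilon$ is $E^\vee\oplus E'^\vee$. Let $\tau\in K(S)\otimes\Lambda$ be the class with $\ch(\tau)=\Td(E^\vee\oplus E'^\vee)$. Then $\ch(\epsilon_*\tau)=[\epsilon(S)]$ by~\eqref{eq:RRimm}, so that $w=(-1)^g\,(2g)!\cdot\epsilon_*(\tau)$ and
\[
\pi_*p_*(w)=(-1)^g\,(2g)!\cdot\tau\,.
\]

It follows that $\tau=[\det(E)^{-1}]$. As $\Td(E)=\ch(\det(E))\cdot\Td(E^\vee)$, we conclude that
\[
\Td(\cH)=\Td(E)\cdot\Td(E'^\vee)=\ch(\det(E))\cdot\ch(\tau)=1\,.\qedhere
\]
\end{proof}

\end{document}
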